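\documentclass[prd,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bn}{\bar n}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\tp}{{\mathsf T}}

\begin{document}

\title{Holographic coherent and incoherent transport to all orders
in Einstein-Maxwell-dilaton gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When momentum relaxes slowly, holographic conductivities split into a coherent
Drude part and an incoherent part. We obtain this splitting to all orders in
Einstein-Maxwell-dilaton theory with axions, for general dilaton couplings and
without decoupling the perturbation equations. We prove that there is exactly one
slow pole and that its position is given by a convergent series. The conductivities
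are computed explicitly through the second subleading order, one order beyond what
was known even without a dilaton. At this order the energy current acquires an
incoherent conductivity. We also prove that the decoupling condition of Zhou, Ling
and Wu, known to be sufficient for the existence of independent currents, is
necessary.
\end{abstract}
\maketitle

\section{Introduction}

In a metal without quasiparticles, late time transport is governed by the few
quantities that are almost conserved. If translations are weakly broken, momentum
is one of them. A current that overlaps with momentum then shows a Drude peak,
whose width $\Gamma$ and weight follow at leading order from the memory matrix
\cite{HKMS,Lucas}. The rest of the current relaxes quickly and is called
incoherent. In translationally invariant Einstein-Maxwell-dilaton (EMD) theories
its conductivity is \cite{DGH}
\begin{equation}
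\sigma_Q=Z_h\Big(\frac{sT}{\chi}\Big)^2\,,\qquad
\chi\equiv sT+\mu q=\epsilon+P\,,
\label{sQ}
\end{equation}
where $Z_h$ is the gauge coupling function at the horizon and $q$ is the charge
density.

Linear axions of slope $m$ \cite{AW} give a simple setting in which to go beyond
leading order. The DC conductivities are known exactly \cite{DonosG}, but they do
not determine $\Gamma$ or the weight of the peak. For the model without a dilaton,
Davison and Gout\'eraux \cite{DG} decoupled the perturbation equations and found
both at the first subleading order. This fixes the conductivities, which are of
size $m^{-2}$ at $\omega\sim m^2$, up to an error $\cO(m^2)$. Blake \cite{Blake}
reached the same order in five bulk dimensions by the fluid/gravity method.
Gout\'eraux and Shukla \cite{GS} later derived the general hydrodynamic form of
this correction. It contains new transport coefficients, which they matched to the
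model without a dilaton. That model has also been studied in an expansion in the
inverse number of dimensions \cite{AGW}.

Zhou, Ling and Wu \cite{ZLW} included the dilaton. They found a condition on the
background under which the equations still decouple, and used it to identify the
incoherent term (\ref{sQ}) and to compute $\Gamma$ at leading order. They left open
whether their condition can be weakened.

In this paper we show that the condition cannot be weakened, and that the
decomposition does not need it. For a general EMD-axion black brane, the matrix of
electric and heat conductivities at low frequency is exactly
\begin{equation}
\sigma=\hat\sigma\,\bu\bu^\tp+
\frac{(\bv+m^2\lambda\,\bu)(\bv+m^2\lambda\,\bu)^\tp}{m^2M-i\omega\chi}\,,\qquad
\bu=\begin{pmatrix}1\\-\mu\end{pmatrix},\quad
\bv=\begin{pmatrix}q\\ sT\end{pmatrix}.
\label{main}
\end{equation}
The content of this formula is that the scalar functions $\hat\sigma$, $\lambda$
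and $M$ are analytic and bounded in a disc of frequencies that does not shrink as
$m\to0$, and that all their Taylor coefficients are given by a recursion in terms
of background integrals. The Drude pole, its residue and the incoherent remainder
then follow to any order. We work out the terms that reduce the error to
$\cO(m^4)$. Along the way we obtain the coefficients of Ref.~\cite{GS} for general
EMD couplings.

Several of our tools are borrowed. The radial currents are those of
Ref.~\cite{DonosG}. Radial flow equations for conductivities go back to
Ref.~\cite{IL}. They were expanded in frequency for translationally invariant
backgrounds in Ref.~\cite{LPTV}, and matrix versions with axions were used for DC
and numerical AC calculations in Refs.~\cite{TGW,WWGT}. Dividing out a static
solution is standard for a single equation \cite{DG,ZLW,DGH}, and expanding the
resistivity instead of the conductivity is the idea of the memory function method
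\cite{GW}. The new steps are a form of the coupled equations whose only coefficient
is the DC formula continued into the bulk, and estimates for it that are uniform
in $m$.

The paper proceeds as follows. In Sec.~\ref{model} we rewrite the perturbation
equations. In Sec.~\ref{cond} we derive the flow of the resistivity and settle the
decoupling question. The low frequency conductivities are obtained in
Sec.~\ref{low}, and Sec.~\ref{concl} contains our conclusions. Two technical
results are proved in the appendices.

\section{EMD-axion model}\label{model}

We take the action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big(R-\frac{Z(\varphi)}{4}F^2
-\frac{Y(\varphi)}{2}\sum_{I=x,y}(\partial\phi_I)^2
-\frac12(\partial\varphi)^2+V(\varphi)\Big)\,,
\end{equation}
which is that of Ref.~\cite{ZLW} with $Y=2\beta$, and any solution of the form
\begin{equation}
ds^2=-Udt^2+\frac{dr^2}{U}+C(dx^2+dy^2)\,,\quad A_t=A(r)\,,\quad
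\varphi=\varphi(r)\,,\quad \phi_I=mx_I\,,
\end{equation}
with $m\neq0$. We assume a regular horizon at $r_0$, where $U$ has a simple zero
and $A=0$. The functions $Z,Y,C$ are smooth and positive for $r\ge r_0$, and $U>0$
for $r>r_0$. As $r\to\infty$ we assume that $U/r^2$ and $C/r^2$ tend to one, that
$Z$ and $Y$ tend to positive constants, and that $Z'$, $Y'$ and $(C/r^2)'$ are
integrable. A subscript $h$ denotes a horizon value. Then $s=4\pi C_h$,
$4\pi T=U'(r_0)$ and $\mu=A(\infty)$.

Only two of the background equations are needed \cite{ZLW},
\begin{equation}
ZCA'=q\,,\qquad \big[C^2(U/C)'-qA\big]'=m^2Y\,.
\end{equation}
With the abbreviations
\begin{equation}
G=YC\,,\qquad W=\int_{r_0}^rY\,dr\,,\qquad w=sT+m^2W\,,
\end{equation}
the second equation integrates to
\begin{equation}
H\equiv C^2(U/C)'=w+qA>0\,,\qquad CH'=m^2G+q^2/Z\,.
\label{H}
\end{equation}

Next we turn on $\delta A_x=a_x$, $\delta\phi_x=\xi$, $\delta g_{tx}=Ch_{tx}$ and
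$\delta g_{rx}=Ch_{rx}$, each with time dependence $e^{-i\omega t}$. In terms of
$\psi=h_{tx}'+i\omega h_{rx}$ and $\Pi=C^2\psi+qa_x$, the linearized equations are
\cite{ZLW}
\begin{gather}
U\Pi'=mG(mh_{tx}+i\omega\xi)\,,\qquad i\omega\Pi=mGU(\xi'-mh_{rx})\,,\nonumber\\
(ZUa_x')'+\omega^2Za_x/U+q\psi=0\,.
\end{gather}
Setting $h=h_{tx}+i\omega\xi/m$ and $j=-ZUa_x'-qh$ puts them in first order form,
\begin{align}
a_x'&=-\frac{j+qh}{ZU}\,,&
j'&=\frac{\omega^2}{U}\Big(Za_x+\frac{q\Pi}{m^2G}\Big)\,,\nonumber\\
\Pi'&=\frac{m^2G}{U}\,h\,,&
h'&=\frac{\Pi-qa_x}{C^2}-\frac{\omega^2\Pi}{m^2GU}\,.
\label{first}
\end{align}
We also introduce the bulk heat current
\begin{equation}
j^Q=\frac UC(\Pi-qa_x)-Hh-Aj\,.
\label{jQ}
\end{equation}
When it is differentiated with the help of (\ref{H}) and (\ref{first}), all terms
without $\omega^2$ cancel, and
\begin{equation}
(j^Q)'=\frac{\omega^2}{U}\Big(-AZa_x+\frac{w\Pi}{m^2G}\Big)\,.
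\label{jQp}
\end{equation}

The structure of these equations becomes clear in vector notation. Let $e_1,e_2$ be
the standard basis, and define
\begin{equation}
\bJ=\begin{pmatrix}j\\ j^Q\end{pmatrix},\quad
u=\begin{pmatrix}1\\-A\end{pmatrix},\quad
v=\begin{pmatrix}q\\ w\end{pmatrix},\quad
n=\begin{pmatrix}A\\1\end{pmatrix},\qquad
\Sigma(r)=Z\,uu^\tp+\frac{vv^\tp}{m^2G}\,.
\label{Sigma}
\end{equation}
Since $v-qu=He_2$, the vectors $u$ and $v$ are independent and $\Sigma$ is positive
definite. We can therefore define a doublet $\Psi$ by
\begin{equation}
u\cdot\Psi=a_x\,,\qquad v\cdot\Psi=\Pi\,.
\label{Psi}
\end{equation}
The equations for $j'$ and $(j^Q)'$ then read $U\bJ'=\omega^2\Sigma\Psi$. Moreover
$\Psi_2=(\Pi-qa_x)/H$, so (\ref{jQ}) says that
\begin{equation}
\frac UC\Psi_2-h=\frac{n\cdot\bJ}{H}\,.
\label{hPsi}
\end{equation}
Differentiating (\ref{Psi}) and using (\ref{first}) and (\ref{hPsi}), we find
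\begin{equation}
-ZU\,u\cdot\Psi'=j-q\,\frac{n\cdot\bJ}{H}\,,\qquad
-\frac{U}{m^2G}\,v\cdot\Psi'=\frac{n\cdot\bJ}{H}\,,
\end{equation}
and hence $-U\Sigma\Psi'=ju+(n\cdot\bJ)e_2=\bJ$. Finally, let
\begin{equation}
p=-i\omega\,,\qquad \bE=i\omega\Psi\,,\qquad
z=-\int_r^\infty\frac{dr}{U}\in(-\infty,0]\,.
\end{equation}
The full perturbation problem is now
\begin{equation}
\partial_z\bE=p\,\Sigma^{-1}\bJ\,,\qquad \partial_z\bJ=p\,\Sigma\,\bE\,.
\label{line}
\end{equation}
These are the equations of a lossless transmission line with two channels. They
hold for all $\omega$ and $m$, with no special condition on the background.

We will need two expressions for the inverse of $\Sigma$,
\begin{equation}
\Sigma^{-1}=\frac{(He_1-qn)(He_1-qn)^\tp}{ZH^2}+\frac{m^2G}{H^2}\,nn^\tp
=\frac{e_1e_1^\tp}{Z}-C\Big(\frac{nn^\tp}{H}\Big)'\,.
\label{inv}
\end{equation}
The first holds because $(He_1-qn)/H$ and $n/H$ form the basis dual to $u,v$. The
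second follows from (\ref{H}) and $Cn'=qe_1/Z$. Since $n\cdot\bv=H-m^2W$, it implies
\begin{equation}
\Sigma^{-1}\bv=m^2C\Big(\frac{Wn}{H}\Big)'\,.
\label{invv}
\end{equation}

\section{Conductivities}\label{cond}

We first relate (\ref{line}) to the boundary response. As $r\to\infty$ the matrix
$\Sigma$ tends to $Z_\infty\bu\bu^\tp+m^2Y_\infty e_2e_2^\tp$, which is finite and
positive definite. Thus $\Psi$ and $\bJ$ have finite limits. Because $H\to\infty$,
Eqs.~(\ref{Psi}) and (\ref{hPsi}) give
\begin{equation}
\bE(\infty)=i\omega\begin{pmatrix}a_x^{(0)}+\mu h^{(0)}\\ h^{(0)}\end{pmatrix}
=\begin{pmatrix}E\\-\nabla T/T\end{pmatrix},
\end{equation}
where the last step is the usual identification of the sources \cite{Hartnoll}.

The electric current is $j(\infty)$. In the gauge $\xi=0$, the energy current is
the limit of $C^2\psi+\kappa(r)h$, where $\kappa$ comes from the boundary terms and
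counterterms and is independent of $\omega$. By (\ref{jQ}) we have
$C^2\psi=(C/U)(n\cdot\bJ+Hh)$. The energy current is therefore $\bn\cdot\bJ(\infty)$,
with $\bn=(\mu,1)^\tp$, plus a frequency independent multiple of the source. Such
contact terms drop out of the Kubo formula, in which the zero frequency correlator
is subtracted \cite{DG,ZLW}. We conclude that, for ingoing solutions,
\begin{equation}
\bJ(\infty)=\sigma\,\bE(\infty)\,,\qquad
\sigma=\begin{pmatrix}\sigma_{JJ}&\sigma_{JJ^Q}\\
\sigma_{J^QJ}&\sigma_{J^QJ^Q}\end{pmatrix}.
\end{equation}

Near the horizon an ingoing solution behaves as $e^{pz}$, so that
$\bJ=\Sigma_h\bE$ there. Writing $\bE=\rho(r,p)\bJ$, we obtain from (\ref{line})
\begin{equation}
U\rho'=p\,\big(\Sigma^{-1}-\rho\,\Sigma\rho\big)\,,\qquad
\rho(r_0,p)=\Sigma_h^{-1}\,,\qquad \sigma=\rho(\infty,p)^{-1}\,.
\label{flow}
\end{equation}
At $p=0$ there is no flow, and $\sigma_{DC}=\Sigma_h$ is the horizon formula of
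Ref.~\cite{DonosG}.

Before solving (\ref{flow}), we determine when the independent currents of
Refs.~\cite{DG,ZLW} exist. We claim that \emph{for $q\neq0$ the following three
properties are equivalent.}
\begin{itemize}
\item[(i)] In some constant real basis of currents, $\sigma(\omega)$ is diagonal
for all $\omega$.
\item[(ii)] In some constant real basis, $\Sigma(r)$ is diagonal for all $r$.
\item[(iii)] The background satisfies
\begin{equation}
ZYC\,(\mu-A)^2=\text{constant}\,.
\label{dec}
\end{equation}
\end{itemize}
The asymptotics fix the constant to be $q^2Y_\infty/Z_\infty$. In the normalization
$Z_\infty=\beta_\infty=1$ of Ref.~\cite{ZLW}, Eq.~(\ref{dec}) is thus exactly their
condition $A=\mu-q(Z\beta C)^{-1/2}$.

A change of basis $\bJ\to S\bJ$, $\bE\to(S^\tp)^{-1}\bE$ sends $\Sigma$ to
$S\Sigma S^\tp$ and $\sigma$ to $S\sigma S^\tp$. Hence (ii) implies (i). Conversely,
assume (i), and let $S$ be the reflection that equals ${\rm diag}(1,-1)$ in the
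diagonalizing basis. Then $\Sigma$ and $S\Sigma S^\tp$ have the same conductivity.
We prove in Appendix~\ref{unique} that the conductivity determines $\Sigma(z)$.
Therefore $S\Sigma S^\tp=\Sigma$, which is (ii).

To compare (ii) with (iii), we use the monotonic coordinate $\eta=-qA$, for which
$qu=(q,\eta)^\tp$ and $m^2ZG=-q^2\,dw/d\eta$. Property (ii) means that
$k_+^\tp\Sigma k_-=0$ for two independent constant vectors $k_\pm$. Put
$l_\pm(\eta)=k_\pm\cdot(q,\eta)$ and $\mathcal P=l_+l_-$. The condition becomes
\begin{equation}
\mathcal P(\eta)\,\frac{dw}{d\eta}=\mathcal P(w)\,.
\label{mob}
\end{equation}
On an interval where $\mathcal P(\eta)\ne0$ it integrates to
$l_+(w)/l_-(w)={\rm const}\times l_+(\eta)/l_-(\eta)$. So $w$ is a fractional
linear function of $\eta$ that fixes the roots of $\mathcal P$. Such an interval
cannot end at a finite radius outside the horizon, since there we would have
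$H=w-\eta=0$. As $w\to\infty$ when $A\to\mu$, it follows that
\begin{equation}
w=w_1+\frac{w_2}{\eta+q\mu}
\label{wmob}
\end{equation}
with constants $w_1,w_2$. Differentiation gives $m^2ZG(\mu-A)^2=w_2$, which is
(iii). Conversely, (iii) integrates to (\ref{wmob}) with $w_2>0$. Then
\begin{equation}
\mathcal P(\eta)=(\eta-w_1)(\eta+q\mu)-w_2
\label{Ppoly}
\end{equation}
satisfies (\ref{mob}) and has distinct real roots $\eta_\pm$, so (ii) holds with
$k_\pm=(-\eta_\pm/q,1)^\tp$. This proves the claim.

Condition (\ref{dec}) is very restrictive. For example, if $Z$ and $Y$ are constant
it forces $\sqrt C$ to be linear in $r$. The Einstein equation
$(\sqrt C)''=-\varphi'^2\sqrt C/4$ then makes the dilaton constant. Any running
minimally coupled scalar thus destroys the independent currents, and a general
treatment has to work with the coupled equation (\ref{flow}).

\section{The low frequency behavior of the conductivities}\label{low}

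We first specify in what sense our estimates are uniform. Shift and rescale $r$ so
that $r_0=1$, and choose a number $\Lambda$ such that
\begin{gather}
\Lambda^{-1}\le Z,\ Y,\ \frac{C}{r^2},\ \frac{U}{r(r-1)}\le\Lambda\quad(r>1)\,,
\qquad |q|,\ m^2\le\Lambda\,,\nonumber\\
|Z'|,\ |Y'|,\ |C'|\le\Lambda\quad(1\le r\le2)\,.
\label{Lam}
\end{gather}
Every background of Sec.~\ref{model} admits such a number. By slow momentum
relaxation we mean $m\to0$ at fixed $\Lambda$, that is, along a family of black
branes that stays regular and nonextremal. All constants below, including those in
the $\cO$ symbols, depend only on $\Lambda$. All background quantities are those of
the solution at the given $m$, unless stated otherwise.

Substituting $\rho=\sum_{k\ge0}p^k\rho_k(r)$ into (\ref{flow}) gives
\begin{gather}
\rho_0=\Sigma_h^{-1}\,,\qquad
\rho_1=\int_{r_0}^r\frac{dr}{U}\big(\Sigma^{-1}-\rho_0\Sigma\rho_0\big)\,,
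\nonumber\\
\rho_{k+1}=-\int_{r_0}^r\frac{dr}{U}\sum_{i=0}^k\rho_i\,\Sigma\,\rho_{k-i}
\qquad(k\ge1)\,.
\label{rec}
\end{gather}
Each step contains a factor $\Sigma\sim m^{-2}$, so one might expect the radius of
convergence to vanish with $m$. It does not. We prove in Appendix~\ref{est} that
there is a $p_0>0$, depending only on $\Lambda$, such that the series converges for
$|p|\le p_0$, represents the ingoing solution, and satisfies
\begin{equation}
\rho(\infty,p)=\cO(1)\,,\qquad \rho(\infty,p)\,\bv=p\,\bn+\cO(m^2)\,.
\label{key}
\end{equation}

Since $\bu\cdot\bn=0$ and $\bv\cdot\bn=\chi$, we can write the components of
$\rho(\infty,p)$ as
\begin{equation}
\bu^\tp\rho\,\bu=a(p)\,,\qquad \bu^\tp\rho\,\bv=m^2b(p)\,,\qquad
\bv^\tp\rho\,\bv=\chi p+m^2c(p)\,,
\label{abc}
\end{equation}
where $a,b,c$ are analytic, real for real $p$, and $\cO(1)$. At $p=0$,
Eq.~(\ref{inv}) gives
\begin{equation}
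a_0=\frac{\Delta}{Z_h(sT)^2}\,,\qquad b_0=-\frac{\mu G_h}{sT}\,,\qquad c_0=G_h\,,
\qquad \Delta\equiv\chi^2+m^2\mu^2Z_hG_h\,.
\label{abc0}
\end{equation}
Here and below, a subscript $k$ on a function of $p$ denotes its coefficient of
$p^k$. Because $a_0\ge1/\Lambda$, Cauchy's estimate shows that
$|a|\ge1/(2\Lambda)$ in a smaller disc $|p|\le p_1$, with $p_1$ again depending only
on $\Lambda$. In this disc the functions
\begin{equation}
\hat\sigma=\frac1a\,,\qquad \lambda=-\frac ba\,,\qquad M=c-m^2\frac{b^2}{a}
\label{slM}
\end{equation}
are analytic and bounded by a constant $K$. Inverting the $2\times2$ matrix
(\ref{abc}) now gives the formula announced in the Introduction: \emph{for
$|\omega|\le p_1$ the conductivity is exactly (\ref{main}), with $\hat\sigma$,
$\lambda$ and $M$ determined by (\ref{rec}), (\ref{abc}) and (\ref{slM}).} So far
$m$ need not be small.

Now suppose that $m^2\le\chi p_1/(2K)$. By Rouch\'e's theorem, the denominator
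$\chi p+m^2M(p)$ has exactly one zero in the disc, and this zero is simple. The
denominator is positive at $p=0$, where $M_0=G_h\chi^2/\Delta$, and negative at
$p=-p_1$. The zero therefore lies at $p=-\Gamma$ with $\Gamma>0$. Lagrange
inversion of $\chi\Gamma=m^2M(-\Gamma)$ gives
\begin{equation}
\Gamma=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\Big(\frac{m^2}{\chi}\Big)^k\,
\frac{d^{k-1}M^k}{dp^{k-1}}\Big|_{p=0}\,.
\label{Gser}
\end{equation}
By Cauchy's estimate the $k$th term is at most $p_1(m^2K/\chi p_1)^k$, so the
series converges geometrically. We have shown that \emph{$\sigma$ has exactly one
pole in $|\omega|\le p_1$, at $\omega=-i\Gamma$, and}
\begin{gather}
\sigma(\omega)=\frac{v_*v_*^\tp}{\chi_*\,(\Gamma-i\omega)}+\sigma_{inc}(\omega)\,,
\nonumber\\
v_*=\bv+m^2\lambda(-\Gamma)\,\bu\,,\qquad
\chi_*=\chi+m^2\,\partial_pM(-\Gamma)>0\,,
\label{split}
\end{gather}
\emph{where $\sigma_{inc}$ is analytic in the disc.} This is the decomposition into
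coherent and incoherent parts, valid to all orders.

The incoherent part is the Cauchy integral of $\sigma$ over the circle $|p|=p_1$,
since the pole term does not contribute to that integral. On the circle we may
expand (\ref{main}) in the explicit factors of $m^2$. The integral then removes the
negative powers of $p$, and for $|p|\le p_1/2$ we obtain
\begin{align}
\sigma_{inc}={}&\hat\sigma(p)\,\bu\bu^\tp
+\frac{m^2}{\chi}\,\frac{\lambda(p)-\lambda_0}{p}\,(\bu\bv^\tp+\bv\bu^\tp)
\nonumber\\
&-\frac{m^2}{\chi^2}\,\frac{M(p)-M_0-M_1p}{p^2}\,\bv\bv^\tp+\cO(m^4)\,.
\label{inc}
\end{align}

It remains to evaluate the coefficients. For real $\omega=\cO(m^2)$ the denominator
of (\ref{main}) is of size $m^2$. Keeping $\hat\sigma$ and $\lambda$ through $p^N$,
and $M$ through $p^{N+1}$, therefore leaves an error $\cO(m^{2N+2})$ in $\sigma$.
The accuracy of Refs.~\cite{DG,Blake,GS} corresponds to $N=0$. We now carry out the
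case $N=1$.

At order $p^0$, Eq.~(\ref{abc0}) gives horizon formulas that are exact in $m$,
\begin{equation}
\hat\sigma_0=\frac{Z_h(sT)^2}{\Delta}\,,\qquad
\lambda_0=\frac{\mu Y_h}{4\pi T}\,\hat\sigma_0\,,\qquad
M_0=\frac{sY_h}{4\pi}\,\frac{\chi^2}{\Delta}\,.
\label{order0}
\end{equation}

At order $p$ we project $\rho_1$ on $e_1$ and $\bv$. We use (\ref{inv}),
(\ref{invv}) and
\begin{equation}
\rho_0e_1=\frac{(sT,-q)^\tp}{Z_h\,sT}\,,\qquad \rho_0\bv=\frac{m^2G_h}{sT}\,e_2\,.
\label{rho0}
\end{equation}
Since $(C/U)'=-H/U^2$, any function $f$ with a double zero at the horizon obeys
$\int_{r_0}^r(C/U)(f/H)'dr=Cf/(UH)+\int_{r_0}^rf\,dr/U^2$. Taking $f=A^2$, $AW$ and
$W^2$, we find
\begin{gather}
e_1^\tp\rho_1e_1=I_1(r)-\frac{CA^2}{UH}\,,\qquad
e_1^\tp\rho_1\bv=m^2\Big[I_2(r)+\frac{CAW}{UH}\Big]\,,\nonumber\\
\bv^\tp\rho_1\bv=m^2\Big[I_3(r)+W-\frac{m^2CW^2}{UH}\Big]\,,
\label{rho1}
\end{gather}
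where
\begin{align}
I_1(r)&=\int_{r_0}^r\!dr\Big[\frac{1}{ZU}-\frac{A^2}{U^2}
-\frac{Z(sT+qA)^2+m^2q^2W^2/G}{Z_h^2(sT)^2\,U}\Big]\,,\\
I_2(r)&=\int_{r_0}^r\!dr\Big[\frac{AW}{U^2}
+G_h\,\frac{ZA(sT+qA)+qWw/G}{Z_h(sT)^2\,U}\Big]\,,\\
I_3(r)&=\int_{r_0}^r\!dr\Big[\frac GU-Y-\frac{m^2W^2}{U^2}
-G_h^2\,\frac{w^2/G+m^2ZA^2}{(sT)^2\,U}\Big]\,.
\label{I3}
\end{align}
The integrands are finite at the horizon and $\cO(r^{-2})$ at infinity. We write
$I_i$ for $I_i(\infty)$. At the boundary the three quantities in (\ref{rho1}) become
$I_1$, $\mu+m^2I_2$ and $\chi+m^2I_3$. With $\bu=(\chi e_1-\mu\bv)/sT$ this gives
\begin{equation}
a_1=\frac{\chi^2I_1-\chi\mu^2-m^2\mu(2\chi I_2-\mu I_3)}{(sT)^2}\,,\qquad
b_1=\frac{\chi I_2-\mu I_3}{sT}\,,\qquad c_1=I_3\,,
\end{equation}
and therefore, still exactly in $m$,
\begin{equation}
\hat\sigma_1=-\hat\sigma_0^2a_1\,,\qquad
\lambda_1=-\hat\sigma_0(b_1+\lambda_0a_1)\,,\qquad
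M_1=I_3+m^2\lambda_0(2b_1+\lambda_0a_1)\,.
\label{order1}
\end{equation}

At order $p^2$ we need only $M_2=c_2+\cO(m^2)$. From (\ref{rec}) and (\ref{rho0}),
\begin{equation}
m^2c_2=-\frac{2G_h}{sT}\int_{r_0}^\infty\frac{dr}{U}
\Big[\frac wG\,\bv^\tp\rho_1v-m^2ZA\,\bv^\tp\rho_1u\Big]\,.
\end{equation}
We insert $v=(w\bv-m^2qWe_1)/sT$ and $u=[(sT+qA)e_1-A\bv]/sT$, and use
(\ref{rho1}):
\begin{align}
\bv^\tp\rho_1v&=m^2\big[W+I_3(r)\big]
+\frac{m^4W}{sT}\Big\{I_3(r)-qI_2(r)-W\Big(\frac CU-1\Big)\Big\}\,,\nonumber\\
\bv^\tp\rho_1u&=\frac{m^2}{sT}
\Big\{AW\Big(\frac CU-1\Big)+(sT+qA)I_2(r)-AI_3(r)\Big\}\,.
\end{align}
Both expressions in braces vanish linearly at the horizon and are bounded in $r$.
Hence
\begin{equation}
M_2=-2G_h\int_{r_0}^\infty\frac{W+I_3(r)}{GU}\,dr+\cO(m^2)\,.
\label{order2}
\end{equation}

Collecting these results, for $\omega=\cO(m^2)$ we have
\begin{align}
\sigma_{JJ}&=\frac{(q+\delta)^2}{\mathcal D}
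+\hat\sigma_0-i\omega\hat\sigma_1+\cO(m^4)\,,\nonumber\\
\sigma_{JJ^Q}&=\frac{(q+\delta)(sT-\mu\delta)}{\mathcal D}
-\mu(\hat\sigma_0-i\omega\hat\sigma_1)+\cO(m^4)\,,\label{final}\\
\sigma_{J^QJ^Q}&=\frac{(sT-\mu\delta)^2}{\mathcal D}
+\mu^2(\hat\sigma_0-i\omega\hat\sigma_1)+\cO(m^4)\,,\nonumber
\end{align}
where $\delta=m^2(\lambda_0-i\omega\lambda_1)$ and
$\mathcal D=m^2(M_0-i\omega M_1-\omega^2M_2)-i\omega\chi$. The coefficients are given
by (\ref{order0}), (\ref{order1}) and (\ref{order2}). The relaxation rate is
\begin{equation}
\Gamma=\frac{m^2M_0}{\chi}\Big[1-\frac{m^2M_1}{\chi}
+\frac{m^4(M_1^2+M_0M_2)}{\chi^2}+\cO(m^6)\Big]\,.
\label{G3}
\end{equation}
We comment on the three orders in turn.

(1) At leading order $\Gamma=m^2sY_h/(4\pi\chi)$ and
$\sigma_{inc}(0)=\sigma_Q\bu\bu^\tp$. These are the results of Ref.~\cite{ZLW},
obtained here without the condition (\ref{dec}).

(2) At the first subleading order, (\ref{final}) takes the hydrodynamic form of
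Ref.~\cite{GS}, in which the electric Drude weight is
$(q+m^2\lambda_\rho)^2/(\chi+m^2\lambda_v)$. The two coefficients are now known for
general couplings,
\begin{equation}
\lambda_\rho=\frac{\mu Y_h\sigma_Q}{4\pi T}\,,\qquad
\lambda_v=\int_{r_0}^\infty dr\Big[\frac{YC}{U}-Y-\frac{Y_h^2C_h^2}{YCU}\Big]\,,
\label{GScoef}
\end{equation}
and the rate is
\begin{equation}
\Gamma=\frac{m^2sY_h}{4\pi\chi}\Big[1
-m^2\Big(\frac{\lambda_v}{\chi}+\frac{\mu^2Z_hG_h}{\chi^2}\Big)+\cO(m^4)\Big]\,.
\label{G2}
\end{equation}

(3) The second subleading order has a qualitatively new feature. At lower orders the
incoherent matrix is proportional to $\bu\bu^\tp$, so the energy current is purely
coherent. Equation (\ref{inc}) shows instead that
\begin{equation}
\bn^\tp\sigma_{inc}(0)\,\bn=-m^2M_2+\cO(m^4)\,.
\end{equation}
Up to $\cO(m^2)$ we have $W+I_3(r)=\int_{r_0}^r(G-G_h^2/G)\,dr/U$. If $YC$ increases
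outwards, the energy current therefore has a positive incoherent conductivity at
small $m$, and $\sigma_{inc}(0)$ has rank two.

We close this section with three examples. In the first two we set $Z=Y=1$,
$C=r^2$, $r_0=1$ and $\zeta=1/r$.
\begin{itemize}
\item The charged brane of Ref.~\cite{AW} provides checks. Put $\nu=\mu^2/4$ and
$D=1+\zeta+\zeta^2-\nu\zeta^3$. At $m=0$ we have $U=r^2(1-\zeta)D$,
$\chi=3(1+\nu)$ and $\lambda_v=(1+\nu)\int_0^1\zeta\,d\zeta/D$. The bracket in
(\ref{G2}) becomes
\begin{equation}
1+m^2\Big[\frac{\sqrt3\pi-9\ln3}{96\pi^2T^2}
+\frac{9\mu^2(\ln3-2)}{256\pi^4T^4}+\dots\Big]\,,
\end{equation}
and (\ref{order1}) gives $\hat\sigma_1=4\sqrt3\pi\mu^2/27+\cO(\mu^4)$. Both agree
with Ref.~\cite{DG}. To test the new order, note that at $m=0$
\begin{equation}
\chi I_2+\mu(I_1-I_3)
=\mu\Big[\frac{\zeta+(2+\nu)\zeta^2-2\nu\zeta^3}{D}\Big]_0^1=\mu\,,
\end{equation}
so that $\lambda_1=-\mu(sT)^2/\chi^3$. With this value, $v_*$ is parallel through
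order $m^4$ to $(q,\eta_+)^\tp$, where $\eta_+$ is the larger root of
(\ref{Ppoly}). This is what the exact decoupling of this model requires.

\item For the neutral brane the new order can be evaluated in closed form. Here
$\chi=4\pi T=3-m^2/2$ and $M_0=1$. Let $\ell=\frac12\ln3-\frac{\pi}{6\sqrt3}$.
Equations (\ref{I3}) and (\ref{order2}) give
\begin{align}
M_1&=\ell-\frac{m^2}{12}\Big(\ln3+\frac{\pi}{\sqrt3}\Big)+\cO(m^4)\,,\nonumber\\
M_2\big|_{m=0}&=-2\ell+\frac23\int_0^1
\frac{\zeta\ln(1-\zeta^3)}{1+\zeta+\zeta^2}\,d\zeta
=\ell^2-2\ell+\frac{\pi^2}{54}-\frac{\psi_1(2/3)}{9}\,,
\end{align}
where $\psi_1$ is the trigamma function. In the variable $\zeta^3$ the last integral
is a derivative of beta functions. With $\varepsilon=m^2/(4\pi Tr_0)$ we find
\begin{equation}
\frac{\Gamma}{r_0}=\varepsilon-\ell\varepsilon^2
+\Big[2\ell^2-2\ell+\frac{\ln3}{4}+\frac{\pi}{4\sqrt3}+\frac{\pi^2}{54}
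-\frac{\psi_1(2/3)}{9}\Big]\varepsilon^3+\cO(\varepsilon^4)\,.
\end{equation}
As a check at finite $m$, the entry $\Sigma_{22}=w^2/(m^2r^2)$ is constant when
$m^2=2$. The heat conductivity is then independent of frequency, as found in
Ref.~\cite{DG14}.

\item For the Gubser-Rocha model \cite{GR}, with axions normalized as in
Ref.~\cite{ZLW}, we have $Y=2$, $C=r^{1/2}(r+Q)^{3/2}$ and $ZC=(r+Q)^2$. Put
$R=r_0+Q$ and $\vartheta=Q/R$. At $m=0$ one has $U/C=1-R^3/(r+Q)^3$, $\chi=3R^3$,
$\mu^2=3\vartheta R^2$ and $4\pi T=3R\sqrt{1-\vartheta}$. With
$\varrho=(r+Q)/R$, Eq.~(\ref{GScoef}) gives
\begin{equation}
\lambda_v=\int_1^\infty\frac{2R\,d\varrho}{(\varrho-\vartheta)(\varrho^2+\varrho+1)}
=\frac{2R}{1+\vartheta+\vartheta^2}
\Big[\ln\frac{\sqrt3}{1-\vartheta}-\frac{(1+2\vartheta)\pi}{6\sqrt3}\Big]\,.
\end{equation}
For $T\ll\mu$, the term of order $m^2$ in $\chi_*/\chi$ thus behaves as
$(\Gamma/2\pi T)\ln(\mu/T)$. The relaxation rate linear in $T$ of this model
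\cite{DSZ} is accompanied by a logarithmic enhancement of the inertia, as in a
marginal Fermi liquid \cite{MFL}.
\end{itemize}

\section{Conclusions and discussions}\label{concl}

We have reduced the homogeneous current perturbations of a general EMD-axion black
brane to the equations (\ref{line}), whose only coefficient is the matrix $\Sigma(r)$.
The resistivity has a frequency expansion that converges uniformly as $m\to0$. From
it we obtained the exact form (\ref{main}), the convergent series (\ref{Gser}) for
the relaxation rate, and the all orders decomposition (\ref{split}). The explicit
formulas (\ref{final}) and (\ref{G3}) extend Refs.~\cite{DG,Blake,GS} by one order,
and the rate of Ref.~\cite{ZLW} by two. We also showed that independent currents
exist only when (\ref{dec}) holds. The separation into coherent and incoherent
transport is thus general, while its realization by two decoupled currents is
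exceptional.

Our results have limits, which suggest some further problems.
\begin{itemize}
\item The constants $p_1$ and $K$ have not been optimized, and they are not uniform
as $T\to0$. The Gubser-Rocha logarithm was accordingly obtained by expanding in $m$
first. Its resummation would require an analysis of (\ref{flow}) in the infrared
geometry.
\item We have not included a magnetic field. An analogue of (\ref{line}) would give
the corrections to the cyclotron pole beyond those of Ref.~\cite{GS}.
\item We worked in four bulk dimensions. In higher dimensions, frequency dependent
counterterms enter the boundary limit, and the estimates would have to be adapted.
\end{itemize}

\appendix

\section{Uniform estimates for the flow equation}\label{est}

In this appendix we prove the convergence of (\ref{rec}) and the bounds (\ref{key}).
We write $\lesssim$ for an inequality up to a factor depending only on $\Lambda$,
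and $\asymp$ when it holds in both directions. Let $\theta=1-1/r$. From (\ref{Lam})
and (\ref{H}),
\begin{equation}
U\asymp r^2\theta\,,\quad G\asymp r^2\,,\quad W\asymp r\theta\,,\quad
|A|\lesssim\theta\,,\quad sT\asymp1\,,\quad H\asymp1+m^2r\,.
\end{equation}
For $r\ge2$ we also have $0\le C/U-1=\int_r^\infty H\,dr/U^2\lesssim r^{-2}$.

For a symmetric matrix $X$ at radius $r$, define
\begin{equation}
\|X\|=|X|+\frac{|X\bv|}{m^2r}+\frac{|u^\tp X\bv|}{m^2}\,.
\end{equation}
Since $v=\bv+m^2We_2$, we have $|Xv|\lesssim m^2r\|X\|$. The identity
\begin{equation}
X_1\Sigma X_2=Z(X_1u)(X_2u)^\tp+\frac{(X_1v)(X_2v)^\tp}{m^2G}
\end{equation}
then gives the basic estimate
\begin{equation}
|X_1\Sigma X_2|+\frac{|X_1\Sigma X_2\,\bv|}{m^2}\lesssim\|X_1\|\,\|X_2\|\,.
\label{bil}
\end{equation}

By (\ref{rho0}), $\|\rho_0\|\lesssim1$. To bound $\rho_1$, consider first
$1\le r\le2$. The matrix $B=\Sigma^{-1}-\rho_0\Sigma\rho_0$ vanishes at $r=1$.
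Equations (\ref{inv}), (\ref{invv}) and (\ref{rho0}), together with
$\rho_0v=m^2(G_he_2/sT+W\rho_0e_2)$, express $B$ and $B\bv/m^2$ without negative
powers of $m$. By (\ref{Lam}) their derivatives are $\cO(1)$. Hence
$|\rho_1|+|\rho_1\bv|/m^2\lesssim\theta$ on this interval.

For $r\ge2$, Eq.~(\ref{bil}) shows that the term $\rho_0\Sigma\rho_0$ contributes
$\cO(1)$ to $\rho_1$ and $\cO(m^2)$ to $\rho_1\bv$. For the other term, (\ref{inv})
gives
\begin{equation}
\frac{|\Sigma^{-1}|}{U}\lesssim\frac1{r^2}+\frac{m^2}{(1+m^2r)^2}\,,
\end{equation}
whose integral is $\cO(1)$. Also $|(Wn/H)'|\lesssim1$, so (\ref{invv}) gives
$\Sigma^{-1}\bv/U=m^2(Wn/H)'+\cO(m^2r^{-2})$. Altogether, for all $r\ge1$,
\begin{equation}
|\rho_1|\lesssim\theta\,,\qquad \rho_1\bv=\frac{m^2W}{H}\,n+\cO(m^2\theta)\,.
\label{r1}
\end{equation}
Because $u\cdot n=0$, this implies $\|\rho_1\|\lesssim\theta$. It also gives
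$\rho_1(\infty)\bv=\bn+\cO(m^2)$.

We proceed by induction. Let $k\ge1$, and suppose that $\|\rho_0\|\le N_0$ and
$\|\rho_i\|\le N_i\theta$ for $1\le i\le k$. Every product in the formula
(\ref{rec}) for $\rho_{k+1}$ contains at least one factor with a positive index, and
$\int_1^r\theta\,dr/U\lesssim\theta$. By (\ref{bil}),
\begin{equation}
\|\rho_{k+1}\|+\frac{|\rho_{k+1}\bv|}{m^2}\le
K_1\,\theta\sum_{i=0}^kN_iN_{k-i}\,,
\label{ind}
\end{equation}
where $K_1$ depends only on $\Lambda$. Enlarge $K_1$ so that $N_1=K_1N_0^2$ is
admissible. We may then take $N_{k+1}=K_1\sum_{i=0}^kN_iN_{k-i}$ for all $k\ge0$.
This is the recursion of the Catalan numbers, so $N_k\le N_0(4K_1N_0)^k$. The series
therefore converges for $|p|\le p_0=1/(8K_1N_0)$, uniformly in $r$ and $m$, and its
sum solves (\ref{flow}). Summing (\ref{rho0}), (\ref{r1}) and (\ref{ind}) at
$r=\infty$ gives (\ref{key}).

Finally we check that this solution is the retarded one. Let $\bJ$ be a fundamental
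matrix of $\partial_z\bJ=p\Sigma\rho\,\bJ$, and put $\bE=\rho\bJ$. This solves
(\ref{line}). Near the horizon $\Sigma\rho-1$ vanishes like
$\theta\sim e^{4\pi Tz}$, so both columns behave as $e^{pz}$. For ${\rm Re}\,p>0$
they span the solutions that decay at the horizon, which define the retarded
response. The rest of the disc follows by analytic continuation.

\section{A uniqueness result for the decoupling condition}\label{unique}

Here we prove that $\sigma(p)$ determines $\Sigma(z)$. This is a statement of
Borg-Marchenko type. We adapt the standard Phragm\'en-Lindel\"of argument, see for
instance Refs.~\cite{Bennewitz,DN}. In this appendix $m$ is fixed, and constants may
depend on $\Sigma$ but not on $p$. The assumptions of Sec.~\ref{model} ensure that
$\Sigma$ and $\Sigma^{-1}$ are bounded and that
$\tau=|\Sigma^{-1/2}(\partial_z\Sigma)\Sigma^{-1/2}|$ has a finite integral
$\mathcal V$ over $z\le0$.

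For a solution of (\ref{line}), define
\begin{equation}
\cE=\bE^\dagger\Sigma\bE+\bJ^\dagger\Sigma^{-1}\bJ\,,\qquad
\cF=2\,{\rm Re}\,\bE^\dagger\bJ\,,\qquad |\cF|\le\cE\,.
\end{equation}
Direct differentiation gives
\begin{equation}
\partial_z\cF=2({\rm Re}\,p)\,\cE\,,\qquad
|\partial_z\cE|\le\big(2|{\rm Re}\,p|+\tau\big)\cE\,.
\label{en}
\end{equation}
Let $\cT(z,p)$ be the $4\times4$ matrix that propagates $(\bE,\bJ)$ from $0$ to $z$.
It is entire in $p$ and equals the identity at $p=0$. By (\ref{en}) it is
$\cO(e^{|z\,{\rm Re}\,p|})$. It is symplectic, $\cT^\tp\Omega\cT=\Omega$ with
$\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in block form.
The change $p\to-p$ conjugates it by ${\rm diag}(1,-1)$.

Now take $p>0$ and a solution that decays at the horizon. For $z'<z$,
Eq.~(\ref{en}) gives $\cE(z')\ge e^{-\mathcal V}e^{-2p(z-z')}\cE(z)$, and so
\begin{equation}
\cF(z)=2p\int_{-\infty}^z\cE\,dz'\ge e^{-\mathcal V}\cE(z)\,.
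\label{FE}
\end{equation}
At $z=0$ this bounds $|\bJ|$ by a constant times $|\bE|$, so $\sigma(p)$ is bounded
for $p>0$. It is also symmetric, because the conserved symplectic product of two
decaying solutions vanishes. Moreover $\partial_z\cF\ge2p\cF$, which together with
(\ref{FE}) gives $\cE(z)\le e^{\mathcal V}e^{-2p|z|}\cE(0)$. We can thus write
\begin{equation}
\cT\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}=(X,\tilde X)\,,\qquad
X=\cO(e^{-p|z|})\,,\qquad \tilde X=\cO(e^{p|z|})\,,
\end{equation}
where the $4\times2$ block $X$ consists of decaying solutions and $(X,\tilde X)$ is
symplectic.

Suppose that $\Sigma_1$ and $\Sigma_2$ have the same $\sigma(p)$, and fix $z$. The
matrix $\cT_1\cT_2^{-1}=\cT_1\Omega^{-1}\cT_2^\tp\Omega$ is entire in $p$, of
exponential type, and bounded on the imaginary axis. For $p>0$ it equals
\begin{equation}
(X_1,\tilde X_1)(X_2,\tilde X_2)^{-1}
=\big(\tilde X_1X_2^\tp-X_1\tilde X_2^\tp\big)\Omega\,,
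\end{equation}
which is bounded. By the symmetry under $p\to-p$ it is also bounded for $p<0$. The
Phragm\'en-Lindel\"of theorem, applied in each quadrant, shows that it is bounded
everywhere. By Liouville's theorem it equals its value at $p=0$, which is the
identity. Thus $\cT_1=\cT_2$ for all $z$ and $p$, and (\ref{line}) gives
$\Sigma_1=\Sigma_2$.

\end{document}
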